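\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[width=440pt,height=650pt,hcentering,vcentering]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\Ap}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ti}{\widetilde}
\newcommand{\GD}{\widehat{G}}
\newcommand{\TD}{\widehat{T}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The conjugacy classes of a formal Kac-Moody group and the adjoint quotient of its face monoid}
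\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $G_f$ be a symmetrizable formal Kac-Moody group over an algebraically closed field of characteristic zero. Outside the classical case, many elements of $G_f$ lie in no Borel subgroup. We show that all conjugacy classes nevertheless have a Jordan normal form, in which the torus is replaced by the straight elements of its normalizer. In indefinite type, the classes that meet no proper parabolic subgroup turn out to be open, and they are classified by straight classes of the Weyl group and finite-dimensional data. We then extend the adjoint quotient of Looijenga and Slodowy to the face monoid, as Slodowy expected, and describe it by eigenvalues.
\end{abstract}

\section*{Introduction}

The conjugacy classes of a semisimple algebraic group are organized by two facts. Every element is conjugate to a product $tu$ of commuting elements of a maximal torus $T$ and a maximal unipotent subgroup, and $t$ is unique up to the Weyl group $\We$. The resulting map to $T/\We$ is the adjoint quotient.

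For a Kac-Moody group of infinite type the first fact fails, even after completion, because an element need not fix any simplex of the building. Looijenga and Slodowy still defined an adjoint quotient \cite{Sl1}, \cite{Sl2}, with applications to singularities in mind. Its target is a partial compactification $\TD/\We$ of $T/\We$ which goes back to \cite{Lo}. Over the boundary this map says little. All elements that lie in no proper parabolic subgroup go to the smallest stratum, which is a single point if the Cartan matrix is nondegenerate. Moreover, the boundary fibres lack the classes of $\TD$ that ought to represent them.

Slodowy expected the quotient to extend to a larger space containing the missing classes. This was the origin of the face monoid $\GD$, as the introduction of \cite{M1} explains. Mokler constructed $\GD$ there, and in \cite{M2} related it to the building and to the thick flag spaces. The extension of the quotient is listed in \cite{M1} as work in progress, and a study of conjugacy classes is announced in \cite{M2}. We are not aware that either has appeared. So two questions remain:
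\begin{itemize}
\item What are the conjugacy classes of a Kac-Moody group, in particular those that meet no proper parabolic subgroup?
\item Does the adjoint quotient extend to the face monoid?
\end{itemize}

We treat both for the formal Kac-Moody group $G_f\supseteq TU_f$, with $U_f$ prounipotent, and its face monoid $\GD_f\supseteq\GD$. An element $x\in\We$ is called \emph{straight} if the length of $x^k$ is $k$ times the length of $x$ for all $k\geq1$. An element $n$ of the normalizer $N$ of $T$ is called straight if its image $x\in\We$ is. Let $U_x\subseteq U_f$ be the subgroup belonging to the positive roots with finite $x$-orbit. The first main result, Theorem \ref{main}, holds for every symmetrizable generalized Cartan matrix:
\begin{itemize}
\item[(i)] Every element of $G_f$ is conjugate to a product $nu$, where $n\in N$ is straight and $u\in U_x$ commutes with $n$.
\item[(ii)] The element $n$ is unique up to conjugation in $N$. Given $n$, the element $u$ is unique up to conjugation in an explicit subgroup of the centralizer of $n$.
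\end{itemize}
In finite type only $x=1$ is straight, and these are the two classical facts.

The consequences are strongest in indefinite type (Corollaries \ref{open} and \ref{indef}). If an element lies in no proper parabolic subgroup, then $U_x$ is finite-dimensional, only finitely many classes belong to each $n$, and all of them are \emph{open}. For example, in type $E_{10}$ the whole Bruhat cell of a Coxeter element lies in one conjugacy class. In hyperbolic rank two, two elements without a fixed point in the tree are conjugate as soon as they have the same translation length. Nothing like this holds in $SL_2(\F((t)))$, where the trace gives infinitely many invariants.

The second main result, Theorem \ref{quot}, extends the adjoint quotient to a map
\[
\chi:\GD_f\to\TD/\We\qquad\mbox{with}\qquad \chi(ab)=\chi(ba).
\]
Its value at $m$ records the nonzero eigenvalues of $m$ on the integrable highest weight modules. Every fibre contains exactly one class that meets $\TD$. The idempotents of the face monoid are thereby forced by the group itself: up to conjugation, they are the projections onto the locally finite parts of its elements.

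The method combines several known ideas. Straight elements govern Frobenius-twisted conjugacy in loop groups \cite{GHKR}, \cite{He}. They are extracted from geodesics in \cite{HN} and \cite{Ma}, and Proposition \ref{axis} is a version of that argument for buildings. They also enter the recent determination of the cocenter of Kac-Moody Hecke algebras \cite{HS}. The factorization used in Section \ref{cell} is modelled on the tidy subgroups of Willis \cite{Wi}. Periodic roots were studied by Krammer \cite{Kr}.

The loop group results need a twist, either Frobenius or a loop rotation as in \cite{BG}, to make a Lang map surjective. The point of the present article is that in indefinite type no twist is needed. A straight element of full support moves all but finitely many roots along infinite orbits, and the Lang map of a shift is surjective. A related effect underlies the non-closed contraction groups of \cite{BRR}. Characters and cross sections in affine type are treated in \cite{Bru} and \cite{MW}. For elements that fix a point of the building, the Jordan decomposition goes back to Slodowy \cite{Sl1}.

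We do not list the unipotent classes of the infinite-dimensional centralizers that occur in (ii), and we do not classify conjugacy inside the minimal group.

\section{Preliminaries}

This section fixes notation and states the known results we use. References are \cite{K} for Kac-Moody algebras, \cite{Ku} and \cite{Sl1} for formal groups, and \cite{M1} for face monoids. A summary is in Section 1 of \cite{M2}, where our group $G_f$ is called $G_{fp}$.

\head{The root data} The field $\F$ is algebraically closed of characteristic zero, and $A=(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix. We fix dual lattices $H$, $P$, linearly independent simple coroots $h_i$ and simple roots $\al_i$, and fundamental weights $\La_i$. The rank of $H$ need not be minimal, so that Levi subgroups are again groups of the kind considered.

Let $\g=\h\oplus\bigoplus_{\al\in\Delta}\g_\al$ be the Kac-Moody algebra. Choose $\rho^\vee\in\h$ with $\al_i(\rho^\vee)=1$ for all $i$. We write $|w|$ for the length of $w\in\We$. For $K\subseteq I$ we have the simple roots $\Pi_K$, the lattice $Q_K$, the roots $\Delta_K$ and the group $\We_K$. We say that $K$ has finite type if $\We_K$ is finite.

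The invariant form satisfies $(\al|\al)\leq0$ on imaginary roots, and $(\al|\al)$ takes finitely many positive values on real roots. The form is positive definite on $Q_K$ if $K$ has finite type. The positive imaginary roots are permuted by $\We$, and their positive integer multiples are roots.

\head{The faces of the Tits cone} Let $X$ be the Tits cone. For $\la\in X$, only finitely many positive real roots $\beta$ satisfy $(\la|\beta)<0$. A set $\Th\subseteq I$ is \emph{special} if it has no component of finite type. Put
\[
\Th^\bot=\{i\mid a_{ij}=0\mbox{ for all }j\in\Th\},\qquad R(\Th)=\{\la\in X\mid\la(h_i)=0\mbox{ for all }i\in\Th\}.
\]
Every face of $X$ is $\We$-conjugate to $R(\Th)$ for a unique special set $\Th$, its \emph{type}. Distinct faces of the same type are incomparable. The stabilizer of $R(\Th)$ is $\We_{\Th\cup\Th^\bot}$, and the relative interior of $R(\Th)$ contains dominant weights.

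\head{The formal Kac-Moody group} Let $\mathcal O$ be the category of integrable modules in category O. Its objects are direct sums of the modules $L(\La)$, $\La\in P^+$, and their weights lie in $X$. The group $G_f$ acts faithfully on their sum. It is generated by $T$, the real root groups $U_\al$, and $U_f=\exp(\prod_{\al>0}\g_\al)$. The elements of $U_f$ act locally unipotently.

Put $B_f=TU_f$. Let $U^-$ be generated by the negative real root groups, and put $B^-=TU^-$. For $x\in\We$ let $\ti x\in N$ be the product of the elements $\exp(e_i)\exp(-f_i)\exp(e_i)$ along a reduced expression.
\begin{itemize}
\item[(G1)] $(B_f,N)$ is a Tits system, $G_f$ is the disjoint union of the sets $U_fnU_f$, $n\in N$, and $G_f=U^-NU_f$.
\item[(G2)] Call $\Psi\subseteq\Delta^+$ \emph{closed} if it contains every root that is a sum of two of its elements. Then $\n_\Psi=\prod_{\al\in\Psi}\g_\al$ is a Lie algebra and $U_\Psi=\exp\n_\Psi$ is a group. If $\Psi$ is the disjoint union of closed sets $\Psi_1$, $\Psi_2$, then $U_\Psi=U_{\Psi_1}U_{\Psi_2}$.
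\item[(G3)] The standard parabolic subgroups are $P_K=L_K\ltimes U^K$, where $U^K=U_{\Delta^+\setminus\Delta_K}$. The group $L_K\supseteq T$ is the formal Kac-Moody group of the submatrix $A_K$. It is a connected reductive group if $K$ has finite type.
\item[(G4)] The groups $U_{\{\hgt\geq m\}}$ form a neighbourhood base of $1$ for a complete group topology on $G_f$. All $U_\Psi$ are closed.
\end{itemize}
The group $G_f$ acts continuously on $\g_f=\bigoplus_{\al<0}\g_\al\oplus\h\oplus\prod_{\al>0}\g_\al$, compatibly with $\exp$. For $1\neq u\in U_\Psi$, the element $\Ad(u)\rho^\vee-\rho^\vee$ is a nonzero element of $\n_\Psi$. With (G1) this shows that the centralizer of $\h$ in $G_f$ is $T$.

\head{The face monoid} For a face $R$ let $e(R)$ be the projection of each $V\in\mathcal O$ onto the sum of its weight spaces with weights in $R$. The monoid $\GD_f$ is generated by $G_f$ and these projections. Its submonoid $\GD$ is defined in the same way from the minimal group $G$. Put $\TD=\{t\,e(R)\mid t\in T,\ R\mbox{ a face}\}$.

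Let $\Th$ be special, $K=\Th\cup\Th^\bot$ and $e_\Th=e(R(\Th))$. If $\La\notin R(\Th)$, then $e_\Th L(\La)=0$. Otherwise $e_\Th L(\La)$ is the $L_K$-submodule generated by the highest weight line. The group $L_K$ commutes with $e_\Th$, and
\begin{equation}\label{idem}
\begin{gathered}
U^Ke_\Th=\{e_\Th\},\qquad \ti x\,e_\Th=e_\Th\quad(x\in\We_\Th),\\
L_Ke_\Th=L_{\Th^\bot}e_\Th,\qquad U_fe_\Th\subseteq L_{\Th^\bot}e_\Th,\qquad e_\Th U^-\subseteq L_{\Th^\bot}e_\Th .
\end{gathered}
\end{equation}
To see this, choose $c=\sum_{i\in\Th}m_ih_i$ with all $m_i>0$ and $\al_j(c)\leq0$ for $j\in\Th$, by \cite[Theorem 4.3]{K}. Then $\al_j(c)\leq 0$ for all $j$, with strict inequality for $j\notin K$. So $c$ is nonnegative on all weights of $L(\La)$, and it vanishes exactly on those of the submodule just described.

\head{The building} We use the Davis realization $|\Omega|$ of the building of $(B_f,N)$, with fundamental chamber $C$ and standard apartment $\Ap=\We C$. See \cite[Chapter 12]{AB} and \cite{BH}.
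\begin{itemize}
\item[(B1)] $|\Omega|$ is a complete CAT(0) complex with finitely many shapes of cells, on which $G_f$ acts by isometries. The chamber $C$ is a strict fundamental domain, and its points have stabilizers $P_J$ with $J$ of finite type. Every union of chambers is closed, and the chambers containing a point cover a neighbourhood of it.
\item[(B2)] $\Ap$ is convex and $\We$ acts properly on it. Its walls are convex and locally finite, and each bounds two convex half-apartments. A wall that contains two points of a geodesic of $\Ap$ contains the whole geodesic \cite[Lemma 3.4]{No}.
\item[(B3)] Every $g\in G_f$ either fixes a point or has an \emph{axis}, a geodesic line which it translates \cite{Br}. In the second case every nonempty closed convex $g$-invariant set contains an axis, and any two axes are parallel. Parallel lines bound a flat strip.
\end{itemize}
For $q\in\Ap$ let $L_q$ be the reductive group generated by $T$ and the root groups whose walls contain $q$. Those with positive roots generate a maximal unipotent subgroup $U_q$ of $L_q$. By the Bruhat decomposition of $L_q$, every chamber containing $q$ lies in $U_q\Ap$.

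\section{Straight elements and their periodic roots}

Throughout this section $x\in\We$ is straight. Its \emph{support} $\Th$ is the set of indices occurring in a reduced expression.

\begin{lem}\label{sign}
For every root $\al$, the sign of $x^k\al$, $k\in\Z$, changes at most once.
\end{lem}
\Proof Put $\Phi(w)=\{\beta>0\mid w\beta<0\}$. Since lengths add, $\Phi(x)\subseteq\Phi(x^k)$ for all $k\geq1$. So a change from positive to negative is permanent. Replacing $\al$ by $-\al$ shows the same for the opposite change. \qed

Let $\Delta_x$ be the set of roots with finite $x$-orbit. It is the set of roots fixed by a suitable power $x^r$. By the lemma, $x$ permutes $\Delta_x^+=\Delta_x\cap\Delta^+$. Put
\[
U_x=U_{\Delta_x^+},\qquad \Psi_x=\{\al\mid x^k\al>0\mbox{ for all }k\in\Z\},\qquad \Psi_x^\infty=\Psi_x\setminus\Delta_x .
\]
By the lemma again, $\Psi_x^\infty$ is the union of those infinite orbits that contain only finitely many negative roots. Along such an orbit the height tends to infinity in both directions. Hence a root that is the sum of an element of $\Psi_x$ and an element of $\Psi^\infty_x$ lies in $\Psi_x^\infty$. Therefore $U_{\Psi_x}=U_x\ltimes U_{\Psi_x^\infty}$.

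\begin{prop}\label{periodic}
\begin{itemize}
\item[(a)] $\Th$ is special.
\item[(b)] A point $\la\in X$ has a finite $x$-orbit if and only if $\la\in R(\Th)$.
\item[(c)] $\Delta_{\Th^\bot}\subseteq\Delta_x\subseteq\Delta_\Th\cup\Delta_{\Th^\bot}$.
\item[(d)] $\Delta_x$ is finite if and only if $\Th$ has no affine component and $\Th^\bot$ has finite type.
\end{itemize}
\end{prop}
\Proof A component of finite type would contribute a nontrivial factor of finite order to $x$, which contradicts straightness. This gives (a). For the rest we use the following claim.

\emph{Suppose that $\la$ has a finite $x$-orbit and that $(\la|\beta)<0$ for only finitely many positive real roots $\beta\in\Delta_\Th$. Then $\la(h_i)=0$ for all $i\in\Th$.}

Indeed, let $x^r\la=\la$ and $\beta\in\Phi(x)$. By Lemma \ref{sign}, the roots $x^{-kr}\beta$, $k\geq1$, are distinct and positive. They all have the product $(\la|\beta)$ with $\la$, so $(\la|\beta)\geq0$. The positive roots $-x^{kr}\beta$ give $(\la|\beta)\leq0$. Since $\Phi(x)$ has the same span as $\Pi_\Th$, the claim follows. It implies (b), because $\We_\Th$ fixes $R(\Th)$ pointwise.

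To (c): The first inclusion is clear. Let $\al\in\Delta_x^+$ be imaginary or not in $\Delta_\Th$. Then the orbit $\We_\Th\al$ consists of positive roots, and an element of least height in it is nonpositive on all $h_i$, $i\in\Th$. So the claim applies to $-\al$, and $\al(h_i)=0$ for $i\in\Th$.

Write $\al=\al'+\al''$, with $\al'$ supported on $\Th$ and $\al''$ supported outside $\Th$. Then $\al'(h_i)=-\al''(h_i)\geq0$ for $i\in\Th$. By \cite[Theorem 4.3]{K} these numbers vanish, and $\al'$ is supported on affine components of $\Th$. Hence $\al''$ is supported on $\Th^\bot$. The support of a root is connected, so $\al\in\Delta_{\Th^\bot}$ or $\al$ is an imaginary root of an affine component of $\Th$. This proves (c).

To (d): The conditions are necessary, since $x$ fixes $\Delta_{\Th^\bot}$ and the imaginary roots of affine components of $\Th$. Suppose they hold. By the last paragraph, $\Sigma=\Delta_x\cap\Delta_\Th$ consists of real roots. For distinct $\al,\beta\in\Sigma$ we have
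\begin{equation}\label{ineq}
2(\al|\beta)<(\al|\al)+(\beta|\beta).
\end{equation}
For otherwise $(\al|\beta)>0$, so $\al-\beta$ is a root in $\Sigma$, and its norm is nonpositive.

As $\Sigma=-\Sigma$, the products $(\al|\beta)$ on $\Sigma$ are bounded, so they take finitely many values. Choose a finite subset of $\Sigma$ with the same span. If two elements $\al,\beta\in\Sigma$ have the same products with this subset, then $(\al|\al)=(\al|\beta)=(\beta|\beta)$, and $\al=\beta$ by (\ref{ineq}). So $\Sigma$ is finite. \qed

\section{Conjugation within a straight Bruhat cell}\label{cell}

Call a pair $(J,x)$ \emph{admissible} if $J$ has finite type, $x$ is straight and $x\Pi_J=\Pi_J$. Then $\ti x$ normalizes $L_J$, and $P_J\ti xP_J$ is the union of the sets $U^JyU^J$, $y\in L_J\ti x$.

\begin{thm}\label{lang}
\begin{itemize}
\item[(a)] Let $(J,x)$ be admissible and $y\in L_J\ti x$. Every element of $U^JyU^J$ is conjugate under $U^J$ to an element of $U_{\Delta_x^+\setminus\Delta_J}\,y$.
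\item[(b)] Let $n\in T\ti x$ be straight. Every element of $U_fnU_f$ is conjugate under $U_f$ to an element $nu$, where $u\in U_x$ commutes with $n$.
\end{itemize}
\end{thm}
\Proof Let $\theta$ be conjugation by $y$. In case (b) take $J=\emptyset$ and $y=n$. Put $\Psi=\Delta^+\setminus\Delta_J$. Call the sets $(\al+Q_J)\cap\Delta$, $\al\in\Delta\setminus\Delta_J$, \emph{classes}. A class has constant sign. It is finite, since the form is bounded above on $\Delta$ and positive definite on $Q_J$. The sum of its root spaces is an $L_J$-module. So $\Ad(y)$ permutes these modules in the way $x$ permutes the classes.

By Lemma \ref{sign}, $\Psi$ is the disjoint union of the sets
\[
\Psi_0=\Psi\cap\Psi_x,\qquad \Psi_\pm=\{\al\in\Psi\mid x^{\pm k}\al<0\mbox{ for large }k\}.
\]
They are closed, and they are unions of classes. The sets $x^k\Psi_-$, $k\geq0$, decrease and have empty intersection. The same holds for the sets $x^{-k}\Psi_+$.

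($\alpha$) We first remove $\Psi_-$. For $k\geq0$ the set
\[
\Psi_0\cup\Psi_+\cup x^k\Psi_-=\{\al\in\Psi\mid x^{-k}\al>0\}
\]
is closed. Let $H_k$ be its group. Every element of $U^JyU^J$ is conjugate under $U^J$ to an element of $U^Jy=H_0y$. If $a\in H_k$, write $a=v_kb$ with $v_k\in U_{x^k\Psi_-}$ and $b\in U_{\Psi_0\cup\Psi_+}$, by (G2). Then
\[
v_k^{-1}(ay)v_k=b\,\theta(v_k)\,y\in H_{k+1}y .
\]
Repeat this step. Since $v_k\to1$, the product $v_0v_1v_2\cdots$ converges in $U^J$. It conjugates the given element into $\bigcap_kH_ky=U_{\Psi_0\cup\Psi_+}y$.

($\beta$) Next we remove $\Psi_+$. We have $U_{\Psi_0\cup\Psi_+}y\subseteq yU_{\Psi_0\cup\Psi_+}$. For $b\in U_{\Psi_0}$ and $v\in U_{x^{-k}\Psi_+}$,
\[
v(ybv)v^{-1}=y\,\theta^{-1}(v)\,b\in y\,U_{\Psi_0\cup x^{-k-1}\Psi_+}.
\]
The same limit argument brings us into $U_0y$, where $U_0=U_{\Psi_0}$. Note that $\theta$ is an automorphism of $U_0$.

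($\gamma$) For $\al\in\Psi_0$ let $d(\al)\geq1$ be the minimum, over $k\in\Z$, of the sum of the coefficients of $x^k\al$ outside $J$. The function $d$ is constant on classes and on orbits. It satisfies $d\leq\hgt$ and $d(\al+\beta)\geq d(\al)+d(\beta)$. So the groups $U_0(m)=U_{\{d\geq m\}}$ form a $\theta$-stable central filtration of $U_0$ which tends to $1$. The layers are the vector spaces
\[
E_m=U_0(m)/U_0(m+1)=\prod_{d(\al)=m}\g_\al ,
\]
and $\theta$ acts on them as $\Ad(y)$.

Let $D\subseteq U_0$ be a closed subgroup such that, for all $m$,
\begin{equation}\label{layer}
E_m=(\mbox{image of }D\cap U_0(m))+(1-\theta)E_m .
\end{equation}
We claim that every element of $U_0y$ is conjugate under $U_0$ into $Dy$. Let $a\in DU_0(m)$. For $v\in U_0(m)$ we have $v^{-1}(ay)v=v^{-1}a\,\theta(v)\,y$. Modulo $U_0(m+1)$ this changes $a$ by the central element $(\theta-1)v$. By (\ref{layer}) we can choose $v$ so that the result lies in $DU_0(m+1)y$. The product of the successive elements $v$ converges, and $\bigcap_mDU_0(m)=D$. This proves the claim.

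($\delta$) The space $E_m$ is the product of its periodic part and of one factor for each infinite orbit of classes. Such a factor has the form $\prod_{k\in\Z}F_k$, where $\theta:F_k\to F_{k+1}$ is bijective. Here $1-\theta$ is surjective: to solve $v_k-\theta v_{k-1}=z_k$ for all $k$, put $v_0=0$ and proceed recursively in both directions. So (\ref{layer}) holds for $D=U_{\Delta_x^+\setminus\Delta_J}$. This proves (a).

In case (b), $\Ad(n)$ is semisimple on the finite-dimensional periodic part of $E_m$. Indeed, if $x^r$ fixes $\Delta_x$, then $\Ad(n^r)$ acts on each $\g_\al$, $\al\in\Delta_x$, as a scalar multiple of $\Ad(\ti x^{\,r})$. The latter map is defined over $\mathbb Q$ and preserves the positive definite form of \cite[Theorem 11.7]{K}. Hence the periodic part is the direct sum of the kernel and the image of $1-\theta$. So (\ref{layer}) holds for the centralizer $D$ of $n$ in $U_x$. \qed

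\section{Axes in the building}

We use the building twice: to put every element into a straight cell, and to control the elements that conjugate one normal form into another. Call a point of a geodesic line \emph{general} if the type $J$ of its stabilizer has the least order $|\We_J|$ occurring on the line.

\begin{prop}\label{axis}
Let $\ell$ be an axis of $g\in G_f$. Suppose that a general point $p$ of $\ell$ lies in $C$, and let $P_J$ be its stabilizer. Then $g\in P_J\ti xP_J$ for an admissible pair $(J,x)$.
\end{prop}
\Proof Fix $r\geq1$. By the Bruhat decomposition there is $a\in P_J$ with $ag^rp\in\Ap$. By convexity the segment $S=a[p,g^rp]$ lies in $\Ap$. For $0\leq k\leq r$ write $ag^kp=w_kp$, with $w_k$ of least length in $w_k\We_J$.

Points of $S$ near $w_kp$ lie only on walls through $w_kp$. Since $p$ is general, they lie on all of these walls. By (B2), every wall through $w_kp$ contains $S$. Hence $w_k\We_Jw_k^{-1}=\We_J$, and so $w_k\Pi_J=\Pi_J$.

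From $ag^kP_J=\ti w_kP_J$ we get $g\in P_J\ti w_k^{-1}\ti w_{k+1}P_J$. An element that permutes $\Pi_J$ is the unique shortest element of its double coset under $\We_J$. Therefore $x=w_k^{-1}w_{k+1}$ depends neither on $k$ nor on $r$, and $w_k=x^k$.

The length of $x^k$ is the number of walls separating $C$ from $x^kC$. No wall through $p$ does so, because $x$ permutes $\Delta_J^+$. Any other wall contains none of the points $x^kp$, and meets $S$ in a connected set. So it separates at most one pair $x^kp$, $x^{k+1}p$. Counting walls gives $|x^r|=r|x|$. \qed

We record two observations for a line $\ell\subseteq\Ap$. First, the argument just given shows that every wall through a general point of $\ell$ contains $\ell$. Second:
\begin{equation}\label{par}
\mbox{If $\ell$ is parallel to an axis of $x\in\We$, every wall containing $\ell$ has a finite $x$-orbit.}
\end{equation}
Indeed, the $x$-translates of the wall contain lines at a fixed distance from the axis. So they all meet one ball, and there are finitely many of them.

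Call a straight element $x$ \emph{axial} if $x=1$, or if $x$ has an axis in $\Ap$ with a general point $p\in C$ whose type $J$ satisfies $x\Pi_J=\Pi_J$.

\begin{lem}\label{axial}
For every straight $x$ there is $\sigma\in\We$ such that $x_1=\sigma^{-1}x\sigma$ is axial and $\sigma\Delta_{x_1}^+=\Delta_x^+$. If $\Delta_x$ is finite, we can also achieve $\Delta_{x_1}=\Delta_J$ with $(J,x_1)$ admissible.
\end{lem}
\Proof We may assume $x\neq1$. Let $D\subseteq\Ap$ be the intersection of the half-apartments of the real roots in $\Delta_x^+$. It is closed, convex and $x$-invariant, and it contains $C$. If $\Delta_x$ is finite, it is a finite root system of real roots, and its reflections generate a finite group. In that case replace $D$ by the nonempty fixed point set of this group, which is contained in $D$.

Choose an axis $\ell\subseteq D$ of $x$ and a general point $q\in\ell$. Let $\sigma C$ be the chamber containing $q$ that lies on the positive side of all walls through $q$. Then $\sigma C$ lies on the positive side of all walls of $\Delta_x$, so $\sigma^{-1}\Delta_x^+\subseteq\Delta^+$.

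Let $J$ be the type of $q$. By Proposition \ref{axis}, $\sigma^{-1}x\sigma\in\We_Jx_1$ for an admissible pair $(J,x_1)$. By (\ref{par}), $\Delta_J^+\subseteq\sigma^{-1}\Delta_x^+$. The element $\sigma^{-1}x\sigma$ permutes both $\Delta_J$ and $\sigma^{-1}\Delta_x^+$. So it permutes $\Delta_J^+$, and it equals $x_1$. If $\Delta_x$ is finite, all its walls contain $q$, so $\Delta_{x_1}=\Delta_J$. \qed

Let $x\neq1$ be axial, with $\ell$, $p$ and $J$ as in the definition. The group $U_x$ fixes all points $x^kp$, so it fixes $\ell$ pointwise. Hence $\ell$ is an axis of every element of $U_xT\ti x$.

\begin{lem}\label{strip}
Every line of $|\Omega|$ parallel to $\ell$ is contained in $u\Ap$ for some $u\in U_x$.
\end{lem}
\Proof The group $U_x$ permutes the lines parallel to $\ell$. If such a line meets $\Ap$, then it lies in $\Ap$, because the two rays from a point of $\Ap$ to the ends of $\ell$ lie in $\Ap$. So it suffices to show that the given line meets $U_x\Ap$.

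Join $\ell$ to it by a flat strip, made of parallel lines $\ell_t$, $0\leq t\leq1$. Let $S$ be the set of $t$ for which $\ell_t$ meets $U_x\Ap$, equivalently is contained in $U_x\Ap$. Then $0\in S$, and $S$ is closed because $U_x\Ap$ is closed.

Let $t\in S$, say $u\ell_t\subseteq\Ap$, and let $q$ be a general point of $u\ell_t$. By (\ref{par}) the walls through $q$ belong to $\Delta_x$, so $U_q\subseteq U_x$. Thus $U_x\Ap$ contains all chambers through $q$, and hence a neighbourhood of $q$. For $t'$ near $t$ the line $u\ell_{t'}$ meets this neighbourhood. So $S$ is open, and $1\in S$. \qed

\begin{prop}\label{conj}
Let $x$ and $x'$ be axial, $g\in U_xT\ti x$ and $g'\in U_{x'}T\ti x'$. If $hgh^{-1}=g'$, then $h\in U_{x'}NU_{\Psi_x}$.
\end{prop}
\Proof If $x=1$ or $x'=1$, both $g$ and $g'$ fix a point. Then $x=x'=1$, and the assertion is (G1). Otherwise let $\ell$, $p$, $J$ belong to $x$, and let $\ell'$ belong to $x'$. The line $h\ell$ is an axis of $g'$, so it is parallel to $\ell'$. By Lemma \ref{strip} there is $v\in U_{x'}$ with $v^{-1}h\ell\subseteq\Ap$. Put $q=v^{-1}hp$, and choose $n_1\in N$ with $q=n_1p$.

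The element $a=n_1^{-1}v^{-1}h$ lies in $P_J$ and maps $\ell$ into $\Ap$. For $k\in\Z$ we get $ax^kp=\tau p$ with $\tau\in\We_Jx^k\We_J=x^k\We_J$. So $a$ fixes all $x^kp$, that is,
\[
a\in\bigcap_{k\in\Z}\ti x^{\,k}P_J\ti x^{-k}=L_J\,U_{\Psi_x\setminus\Delta_J}.
\]
For the equality put $\Psi=\Delta^+\setminus\Delta_J$, and decompose $U^J$ by (G2) along $\Psi=(\Psi\cap x^k\Psi)\cup(\Psi\cap-x^k\Psi)$. This shows that $U^J\cap\ti x^{\,k}P_J\ti x^{-k}=U_{\Psi\cap x^k\Psi}$.

The point $q$ is general on the line $v^{-1}h\ell$, which is parallel to $\ell'$. So $U_q\subseteq U_{x'}$ by (\ref{par}). The Bruhat decomposition of $L_q=n_1L_Jn_1^{-1}$, for its two maximal unipotent subgroups $U_q$ and $n_1U_{\Delta_J^+}n_1^{-1}$, gives $n_1L_J\subseteq U_qNU_{\Delta_J^+}$. As $\Delta_J^+\subseteq\Psi_x$, we obtain $h=vn_1a\in U_{x'}NU_{\Psi_x}$. \qed

\section{The conjugacy classes of the formal Kac-Moody group}

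For a straight element $n\in T\ti x$, let $Z_n$ be the centralizer of $n$ in the group generated by $U_x$ and the centralizer of $n$ in $N$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] Every element of $G_f$ is conjugate to an element $nu$, where $n\in T\ti x$ is straight and $u\in U_x$ commutes with $n$.
\item[(b)] Let $n,n'\in N$ be straight. If an element of $U_fnU_f$ is conjugate in $G_f$ to an element of $U_fn'U_f$, then $n$ and $n'$ are conjugate in $N$. In particular, the $N$-class of $n$ in (a) is unique.
\item[(c)] Let $n\in T\ti x$ be straight, and let $u,u'\in U_x$ commute with $n$. Then $nu$ and $nu'$ are conjugate in $G_f$ if and only if $u$ and $u'$ are conjugate under $Z_n$.
\end{itemize}
\end{thm}
\Proof To (a): By (B3) and Proposition \ref{axis}, the given element is conjugate into $P_J\ti xP_J$ for an admissible pair $(J,x)$. Here $x=1$ if it fixes a point. So it is conjugate into $U^Jy$ for some $y\in L_J\ti x$.

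Every automorphism of a connected linear algebraic group stabilizes a Borel subgroup \cite[Theorem 7.2]{St}. After conjugation by $L_J$ we may therefore assume that $y$ normalizes $B_J=TU_{\Delta_J^+}$. So does $\ti x$, whence $y\in B_J\ti x$. Our element now lies in $U_fn$ for some $n\in T\ti x$, and Theorem \ref{lang} (b) applies.

To (b): Let $x$, $x'$ be the images of $n$, $n'$. By Theorem \ref{lang} there are conjugate elements $g=un$ and $g'=u'n'$ with $u\in U_x$, $u'\in U_{x'}$. By Lemma \ref{axial} we may assume that $x$ and $x'$ are axial. Let $hgh^{-1}=g'$. By Proposition \ref{conj},
\begin{equation}\label{hdec}
h=v'n_0v\qquad\mbox{with}\qquad v'\in U_{x'},\quad n_0\in N,\quad v\in U_{\Psi_x}.
\end{equation}
Since $n'$ normalizes $U_{x'}$ and $n$ normalizes $U_{\Psi_x}$,
\[
h=g'hg^{-1}=u'(n'v'n'^{-1})\cdot n'n_0n^{-1}\cdot(nvn^{-1})u^{-1}\in U_f\,(n'n_0n^{-1})\,U_f .
\]
By (G1), $n'n_0n^{-1}=n_0$. So $n'=n_0nn_0^{-1}$.

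To (c): The condition is clearly sufficient. Conversely, let $g=nu$, $g'=nu'$ and $hgh^{-1}=g'$. We may assume that $x$ is axial. Write $h$ as in (\ref{hdec}). We have just seen that $n_0$ commutes with $n$. Write $v=v_0v_\infty$ with $v_0\in U_x$ and $v_\infty\in U_\infty:=U_{\Psi_x^\infty}$, and put $h_0=v'n_0v_0$. We show that $h_0$ conjugates $g$ into $g'$ and commutes with $n$.

Let $\m\subseteq\g_f$ be the closure of $\h\oplus\bigoplus_{\al\in\Delta_x}\g_\al$. The group $U_x$ and the elements $n$, $n_0$ preserve $\m$ and normalize $U_\infty$. For $n_0$ this follows from the description of $\Psi_x^\infty$ after Lemma \ref{sign}. Therefore $g'=v_1h_0gh_0^{-1}$ with $v_1\in U_\infty$, and $v_1$ preserves $\m$. Then $\Ad(v_1)\rho^\vee-\rho^\vee$ lies in $\m\cap\n_{\Psi_x^\infty}=0$. So $v_1=1$ and $h_0gh_0^{-1}=g'$.

Grade $\m$ by the average height over $x$-orbits. The graded pieces are finite-dimensional. The map $\Ad(n)$ preserves them and is semisimple on them, as in step ($\delta$) of Theorem \ref{lang}. The map $\Ad(u)-1$ commutes with $\Ad(n)$ and raises the degree by at least $1$. It follows that the $\mu$-eigenspace of $\Ad(n)$ in $\m$ is
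\[
\{z\in\m\mid(\Ad(g)-\mu)^kz\to0\mbox{ as }k\to\infty\}.
\]
Indeed, on this eigenspace $\Ad(g)-\mu$ raises the degree, while it multiplies the lowest term of a component of eigenvalue $\nu\neq\mu$ by $\nu-\mu$. The same description holds with $g'$ in place of $g$. So $\Ad(h_0)$ preserves the eigenspaces of $\Ad(n)$, which span a dense subspace of $\m$.

Consequently $t=n^{-1}h_0nh_0^{-1}$ acts trivially on $\m\supseteq\h$. So $t\in T$, and $t$ commutes with $U_x$. From $h_0gh_0^{-1}=g'$ we get $h_0uh_0^{-1}=t^{-1}u'$. The left side is locally unipotent on all $V\in\mathcal O$, and the right side has semisimple part $t^{-1}$. Hence $t=1$, so $h_0\in Z_n$ and $h_0uh_0^{-1}=u'$. \qed

The invariant in (b) is easy to describe. Its image in $\We$ is a conjugacy class containing a straight element $x$. The $T$-classes in $T\ti x$ are parametrized by the torus $T/\{t\,x(t)^{-1}\mid t\in T\}$, and one divides further by the centralizer of $x$ in $\We$.

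\begin{cor}\label{open}
Let $n\in N$ be straight. Suppose that the support $\Th$ of its image $x$ has no affine component and that $\Th^\bot$ has finite type.
\begin{itemize}
\item[(a)] Only finitely many conjugacy classes of $G_f$ have the invariant $n$.
\item[(b)] Each of them is open in $G_f$.
\item[(c)] Each of them meets $B^-$. So its elements have fixed points in the thick flag space $G_f/B^-$.
\end{itemize}
\end{cor}
\Proof By Proposition \ref{periodic} (d) and Lemma \ref{axial} we may assume that $\Delta_x=\Delta_J$ with $(J,x)$ admissible. Each class in question contains an element $y=nu\in L_J\ti x$, where $u\in U_{\Delta_J^+}$ commutes with $n$.

The element $n$ induces a semisimple automorphism of the derived group of $L_J$. The identity component of its fixed group is reductive \cite[Section 8]{St} and contains $u$. A reductive group has finitely many unipotent classes, which gives (a).

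By Theorem \ref{lang} (a), the class of $y$ contains $U^JyU^J$. Since $U^J$ is open, (b) follows.

Let $u^-$ be the product of the elements $\exp(f_i)$ along a reduced expression of $x$. Then $u^-\in U^-\cap B_f\ti xB_f$, so $u^-\in U^Jy_0U^J$ for some $y_0\in L_J\ti x$. Put $l=yy_0^{-1}\in L_J$. The element $lu^-$ lies in $U^JyU^J$, hence in the class of $y$. It also lies in the opposite parabolic subgroup $L_JU^-$. Conjugating its Levi component into $L_J\cap B^-$ gives (c). \qed

Up to interchanging positive and negative roots, $G_f/B^-$ is the set of chambers of the completed building of \cite{M2}. So for $x\neq1$ these elements fix a chamber of that completed building, although they fix no point of $|\Omega|$.

\begin{cor}\label{indef}
Let $A$ be indecomposable of indefinite type.
\begin{itemize}
\item[(a)] If $g$ lies in no proper parabolic subgroup of $G_f$, then its invariant $n$ has support $I$. So Corollary \ref{open} applies to the class of $g$.
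\item[(b)] If $x$ is straight and fixes no nonzero vector of $\h$, then $B_f\ti xB_f$ lies in a single conjugacy class. If $A$ is nondegenerate and $H$ has minimal rank, this applies to every Coxeter element.
\item[(c)] Let $A$ and $H$ have rank two, and let $c$ be a Coxeter element. The elements $\ti c^{\,k}$, $k\geq1$, represent the classes that meet no proper parabolic subgroup, each exactly once.
\end{itemize}
\end{cor}
\Proof To (a): By Proposition \ref{periodic} (c), the normal form $nu$ lies in $L_{\Th\cup\Th^\bot}$. So $\Th\cup\Th^\bot=I$, and $\Th$ is $\emptyset$ or $I$. In the first case $nu\in B_f$, which is excluded.

To (b): The sum over an orbit in $\Delta_x^+$ would be a nonzero fixed vector. So $U_x=\{1\}$. The map $t\mapsto t\,x(t)^{-1}$ is an isogeny of $T$, so $T\ti x$ is a single $T$-class. Now apply Theorem \ref{lang} (b). Coxeter elements are straight by \cite{Sp}. Their fixed vectors in $\h$ are the common zeros of the simple roots.

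To (c): The straight elements other than $1$ are the powers $c^{\pm k}$. They have no eigenvalue $1$, and $c^k$ is conjugate in $\We$ only to $c^{\pm k}$. The elements $\ti c^{\,k}$ translate the tree, so they lie in no proper parabolic subgroup. The assertion follows from (a), (b) and Theorem \ref{main} (b). \qed

\section{The adjoint quotient of the face monoid}

For $m\in\GD_f$ and $V\in\mathcal O$, let $V^m$ be the sum of the generalized eigenspaces of $m$ in $V$ for nonzero eigenvalues. On $V^m$ the element $m$ is locally finite, so it has a semisimple part there. We say that $s\in\TD$ is a \emph{spectral part} of $m$ if $s$ commutes with $m$ and, for all $V\in\mathcal O$, we have $V^m=sV$ and $s$ acts on this space as the semisimple part of $m$.

\begin{lem}\label{unit}
Let $n=t\ti x$ be straight, with support $\Th$, and let $u\in U_x$ commute with $n$. Then $te_\Th$ is a spectral part of $g=nu$.
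\end{lem}
\Proof By Proposition \ref{periodic} (c), $n$ and $u$ lie in $L_{\Th\cup\Th^\bot}$, so they commute with $e_\Th$. On $e_\Th V$ the element $n$ acts as $t$, by (\ref{idem}), and $u$ is locally unipotent. It remains to show that $g$ has no nonzero finite-dimensional invariant subspace in $\ker e_\Th$.

Let $E$ be the lattice spanned by $\Delta_x$. Group the weight spaces of $\ker e_\Th$ into blocks according to the cosets of $E$. Then $u$ preserves each block, and $g$ permutes the blocks as $x$ does.

Suppose that the block of a weight $\la$ has a finite orbit. Then $x^r\la=\la+\varepsilon$ with $\varepsilon\in E$, for some $r\geq1$ such that $x^r$ fixes $E$. All $\la+k\varepsilon=x^{kr}\la$, $k\in\Z$, are weights of $V$. They lie below finitely many weights, so $\varepsilon=0$. By Proposition \ref{periodic} (b) we get $\la\in R(\Th)$, a contradiction. So all blocks have infinite orbits. A finite-dimensional subspace involves only finitely many blocks, and hence is not invariant unless it is zero. \qed

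The \emph{type} of $m\in\GD_f$ is the set of $i\in I$ with $mL(\La_i)=0$. The type of a product contains the types of its factors.

\begin{lem}\label{fitting}
\begin{itemize}
\item[(a)] $\GD_f$ is the union of the sets $G_fe_\Th G_f$, $\Th$ special. The elements of $G_fe_\Th G_f$ have type $\Th$.
\item[(b)] Every element of $\GD_f$ is conjugate under $G_f$ to an element $m$ with the following property. For some special $\Th$, the element $m$ commutes with $e_\Th$, is nilpotent on $\ker e_\Th$, and satisfies $me_\Th\in L_{\Th^\bot}e_\Th$.
\end{itemize}
\end{lem}
\Proof Let $h=u^-nu\in U^-NU_f$, and let $\sigma$ be the image of $n$ in $\We$. By (\ref{idem}),
\begin{equation}\label{prod}
e_\Th he_{\Th'}\in L_{\Th^\bot}\,e\big(R(\Th)\cap\sigma R(\Th')\big)\,n\,L_{\Th'^\bot}.
\end{equation}
This proves (a). Now write $e=e_\Th$ and $K=\Th\cup\Th^\bot$. If $ehe$ has type $\Th$, then (\ref{prod}) gives $\sigma R(\Th)=R(\Th)$, so $n\in L_K$. By (\ref{idem}) we then have
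\begin{equation}\label{group}
eh\in L_{\Th^\bot}\,e\,U^K,\qquad ehe\in L_{\Th^\bot}e .
\end{equation}

Let $m\in\GD_f$. The types of its powers increase, so $m^r$ and $m^{2r}$ have the same type $\Th$ for some $r\geq1$. After conjugation, $m^r=eh$ with $h\in G_f$. Then $ehe$ has type $\Th$, and $m^r=lev$ with $l\in L_{\Th^\bot}$ and $v\in U^K$. Since $l$ normalizes $U^K$ and $U^Ke=\{e\}$, we have $vm^rv^{-1}=le$. So we may assume that $m^r=le$.

Now $m$ preserves the image and the kernel of $m^r$, which are those of $e$. Thus $m$ commutes with $e$, is nilpotent on $\ker e$, and is invertible on the image of $e$. So $me$ has type $\Th$, say $me=g_1eg_2$. Then $me=(eg_1e)(eg_2e)$, and both factors have type $\Th$. By (\ref{group}), $me\in L_{\Th^\bot}e$. \qed

\begin{lem}\label{unique}
Let $s,s'\in\TD$ and $b\in\GD_f$. Suppose that, for every $V\in\mathcal O$, the element $b$ maps $sV$ bijectively onto $s'V$ and satisfies $bs=s'b$ on $sV$. Then $s$ and $s'$ are conjugate under $\We$.
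\end{lem}
\Proof Write $s(\la)$ for the scalar by which $s$ acts on weight spaces of weight $\la$. We may assume that $s\in Te_\Th$. The element $s'$ has type $\Th$ as well.

Write $b=g_1e_{\Th'}g_2$ and $g_2=u^-nu\in U^-NU_f$. By (\ref{idem}), $e_{\Th'}u^-=le_{\Th'}$ with $l\in G_f$. Let $\La\in P^+\cap R(\Th)$, with highest weight vector $v_\La$. Then $bv_\La=g_1le_{\Th'}nv_\La$ is nonzero, so it equals $g_1lnv_\La$. Let $g_1ln\in B_f\ti\sigma B_f$. Then $bv_\La$ has a nonzero component of weight $\sigma\La$. It is an eigenvector of $s'$ with eigenvalue $s(\La)$. Therefore
\[
s'(\sigma\La)=s(\La)\neq0\qquad\mbox{for all }\La\in P^+\cap R(\Th).
\]
So the face belonging to $s'$ meets the relative interior of $\sigma R(\Th)$, and hence contains $\sigma R(\Th)$. The two faces have the same type, so they are equal. The set $P^+\cap R(\Th)$ generates the group $\{\la\in P\mid\la(h_i)=0\mbox{ for }i\in\Th\}$. Hence $s'=\ti\sigma s\ti\sigma^{-1}$. \qed

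\begin{thm}\label{quot}
Every $m\in\GD_f$ has a $G_f$-conjugate with a spectral part $s\in\TD$. The $\We$-orbit $\chi(m)$ of $s$ depends only on $m$. The resulting map $\chi:\GD_f\to\TD/\We$ has the following properties.
\begin{itemize}
\item[(a)] $\chi(ab)=\chi(ba)$ for all $a,b\in\GD_f$.
\item[(b)] On $\TD$ it is the quotient map. Every fibre contains exactly one $G_f$-class that meets $\TD$.
\item[(c)] If $g\in G_f$ has the invariant $t\ti x$ of Theorem \ref{main}, and $x$ has support $\Th$, then $\chi(g)$ is the orbit of $te_\Th$. The restriction of $\chi$ to the minimal group $G$ is surjective.
\item[(d)] Let $A$ be indecomposable and not of finite type. Then $g\in G_f$ lies in no proper parabolic subgroup if and only if $\chi(g)\in Te_I/\We$.
\end{itemize}
\end{thm}
\Proof We may assume that $m$ is as in Lemma \ref{fitting} (b), with $me_\Th=le_\Th$ and $l\in L_{\Th^\bot}$. Apply Theorem \ref{main} (a) to the formal Kac-Moody group $L_{\Th^\bot}$, which commutes with $e_\Th$. After a further conjugation, $l=nu$, where $n=t\ti x$ is straight with support $\Th_1\subseteq\Th^\bot$ and $u\in U_x$ commutes with $n$.

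By Lemma \ref{unit}, $te_{\Th_1}$ is a spectral part of $l$. The element $m$ acts as $l$ on the image of $e_\Th$ and is nilpotent on its kernel. So $te_{\Th_1}e_\Th\in\TD$ is a spectral part of $m$.

For $a,b\in\GD_f$, the element $b$ maps $V^{ab}$ bijectively onto $V^{ba}$. It intertwines $ab$ and $ba$ there, and hence their semisimple parts. So Lemma \ref{unique} shows that spectral parts of conjugates of $ab$ and of $ba$ lie in the same $\We$-orbit. Taking $b=1$ shows that $\chi$ is well defined, and the general case is (a).

Every element of $\TD$ is its own spectral part, which gives (b). The first assertion of (c) is Lemma \ref{unit}. For special $\Th$, a Coxeter element $c$ of $\We_\Th$ is straight by \cite{Sp}. The element $t\ti c\in G$ maps to the orbit of $te_\Th$, which gives surjectivity.

To (d): If $g$ lies in no proper parabolic subgroup, then $\Th=I$ by the argument for Corollary \ref{indef} (a). Conversely, an element of a conjugate of $P_K$, $K\neq I$, has an eigenvector in $L(\La_i)$ for $i\notin K$. Since $e_IL(\La_i)=0$, its image under $\chi$ is not in $Te_I/\We$. \qed

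By (c), the value of $\chi$ on a unit is obtained by passing to the Levi subgroup $L_{\Th\cup\Th^\bot}$, deleting the factor belonging to $\Th$, and taking the semisimple part of what remains. This is the recipe of Looijenga and Slodowy. The classes in (b) over the boundary contain no units, and they are the classes that were missing. Theorem \ref{main} describes the classes of units in each fibre. In indefinite type, Corollaries \ref{open} and \ref{indef} show that the units over the smallest stratum form a union of open classes.

\section{Some open questions}
\begin{itemize}
\item[(a)] Theorem \ref{main} reduces the classification to unipotent classes in $Z_n$. Describe these classes when $\Delta_x$ is infinite. For $n=1$ this is the problem of the unipotent classes of $G_f$ itself.
\item[(b)] An element of the minimal group $G$ has two invariants $n^+$ and $n^-$, one for each completion. Which pairs occur, and what are the $G$-classes with given invariants?
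\item[(c)] The arguments in the building do not depend on the field. We expect analogues of Theorem \ref{lang} (a) and Corollary \ref{open} (b) for the Mathieu-Rousseau completions over arbitrary fields, but we have not proved them. Over finite fields they would give open conjugacy classes in locally compact groups.
\end{itemize}

\end{document}
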